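\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}

\title[Mirzakhani volumes by cutting and averaging]
{Cutting and averaging shows that Mirzakhani volumes of open strings are polylogarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang and Telpukhovskiy's theorem that the Mirzakhani volumes of moduli spaces of crowned hyperbolic surfaces are polynomials in polylogarithms at $\pm1$ and $\pm\sqrt{-1}$. The hardest case, that of ideal polygons, is reduced to the case of crowns by cutting along one arc and averaging over the choice of arc.
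\end{abstract}
\maketitle

\section{Introduction}

Mirzakhani \cite{Mir} proved that Weil--Petersson volumes of moduli spaces of bordered hyperbolic surfaces are polynomials in $\pi^2$ and the squared boundary lengths. For crowned surfaces, which have punctures on the boundary and model open strings, the corresponding volumes are usually infinite. Chekhov \cite{Che} made them finite by inserting a weight $e^{-S}$. Huang and Telpukhovskiy \cite{HT25} named the weighted integrals \emph{Mirzakhani volumes} and determined their structure for every surface.

We give a simpler proof of their theorem. From \cite{Che,HT25} we need only definitions. Beyond basic hyperbolic geometry and calculus, the inputs are Mirzakhani's theorem, which is the case without crowns, and the Fourier transform of the hyperbolic secant.

\subsection{Main results}

\begin{notation}
Let $\Sigma$ have genus $g$, $m$ interior punctures, and $l$ boundary circles carrying $a_1,\ldots,a_l\geqslant1$ punctures. Put $n=a_1+\cdots+a_l$. Three families of genus $0$ are special:
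\begin{itemize}
\item the \emph{$n$-gon} $\DD_n$, with $(m,l)=(0,1)$ and $n\geqslant3$;
\item the \emph{$n$-crown} $\AA_n$, with $(m,l)=(1,1)$;
\item the \emph{annulus} $\AA_{a_1,a_2}$, with $(m,l)=(0,2)$.
\end{itemize}
All other hyperbolic $\Sigma$ have $2g-2+m+l>0$, and we call them \emph{general}. The Mirzakhani volume with cuff lengths $\vec b$ is $V_\Sigma(\vec b)$, and it is $V_\Sigma(\vec b|\vec d)$ if the neck lengths $\vec d$ are also fixed. For the special families we omit $\vec b$.

Let $\zeta$ be the Riemann zeta function and $\beta(j)=\sum_{k\geqslant0}(-1)^k(2k+1)^{-j}$. We give degree $1$ to lengths, $\pi$ and $\log2$, and degree $j$ to $\zeta(j)$ and $\beta(j)$.
\end{notation}

The following theorem collects \cite[Theorem~6.1, Proposition~5.1, Theorems~5.2 and~5.3]{HT25}.

\begin{theorem}[Huang--Telpukhovskiy]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $n\geqslant3$, with the convention $(-1)!!=0!!=1$,
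\[
V_{\DD_n}=\frac{1}{n-2}\cdot\frac{(n-4)!!}{(n-3)!!}\cdot
\begin{cases}
2\pi^{n-4},& n\text{ even},\\
\pi^{n-3},& n\text{ odd}.
\end{cases}
\]
\item For $n\geqslant1$, $V_{\AA_n}=\pi^n/2$.
\item $V_{\AA_{a_1,a_2}}$ is a linear combination, with all coefficients in $\QQ_{>0}$, of
\begin{itemize}
\item $\pi^{2i}\zeta(n-2i)$ for $0\leqslant 2i\leqslant n-3$, if $n$ is odd;
\item $\pi^{2i}\zeta(n-1-2i)$ for $0\leqslant 2i\leqslant n-4$, if $a_1,a_2$ are even;
\item the latter terms together with $\pi^{n-2}\log2$, if $a_1,a_2$ are odd.
\end{itemize}
\item Let $\Sigma$ be general and put $N=6g-6+2(m+l)$. Then $V_\Sigma(\vec b)$ is a polynomial with positive rational coefficients in $\pi^2$, the $b_i^2$, and the numbers $\zeta(2j+1)$, $\beta(2k)$ with $j,k\geqslant1$ and $2j+1,\,2k\leqslant N+\max_i a_i+1$. It is homogeneous of degree $\dim\MM_\Sigma(\vec b)$ and has degree at most $N$ in each $b_i$.
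\end{enumerate}
\end{theorem}

In each case the total degree is at most the dimension of the moduli space, and hence so is the degree of every constant that occurs. Substituting $\pi^2=6\zeta(2)$ gives the main theorem of that paper, \cite[Theorem~1.5]{HT25}.

\begin{corollary}\label{cor:main}
Every $V_\Sigma(\vec b)$ is a homogeneous polynomial with positive rational coefficients in
\[
b_1^2,\ldots,b_m^2,\quad \log2,\quad \zeta(j),\quad\beta(2k),
\qquad 2\leqslant j,\,2k\leqslant\dim\MM_\Sigma(\vec b),
\]
where for $\Sigma=\AA_n$ with $n$ odd we also allow $\beta(1)=\pi/4$.
\end{corollary}

\begin{remark}
The proviso for odd crowns is absent from \cite[Theorem~1.5]{HT25}, although that paper also finds $V_{\AA_n}=\pi^n/2$. The version in the sequel \cite{HT26} does allow odd values of $\beta$. All the constants are polylogarithmic: $\log2=-\mathrm{Li}_1(-1)$, $\zeta(j)=\mathrm{Li}_j(1)$ and $\beta(j)=\operatorname{Im}\mathrm{Li}_j(\sqrt{-1})$.
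\end{remark}

\subsubsection{Mirzakhani volumes of polygons}

Most of the analysis in \cite{HT25} goes into part (1). Following a MathOverflow post \cite{MO}, the operator with kernel $1/(x+y)$ on $[1,\infty)$ is diagonalised by the Mehler--Fock transform. This takes Mehler's identity for conical Legendre functions, an inversion theorem and an appendix of convergence estimates. Tosi \cite{Tos} evaluates the same numbers in the form
\[
\int_{[0,1]^{n-3}}\frac{\dd y_1\cdots\dd y_{n-3}}{(1-y_1y_2)\cdots(1-y_{n-4}y_{n-3})}
\]
by an induction based on Panzer's integration algorithm, answering a question of Brown. The sequel \cite{HT26} treats more general polygons by integrals of conical Legendre functions, and relates $V_{\DD_n}$ to the derivative of $V_{\AA_n}(d)$ at $d=2\pi\sqrt{-1}$. Goncharov and Sun \cite{GS} realise Chekhov's volumes as values of Mellin transforms that have Barnes integral presentations.

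We instead deduce part (1) from the volumes of crowns, which the other three parts need anyway.

\begin{theorem}[Theorem~\ref{thm:cut}]\label{thm:cut-intro}
For all $n\geqslant1$, $V_{\DD_{n+2}}=\frac2n\,V_{\AA_n}(0)$.
\end{theorem}

Cutting a cusped $n$-crown from its cusp to one of its $n$ boundary punctures gives an ideal $(n+2)$-gon. The cut preserves the volume form and multiplies $e^{-S}$ by the fraction of the cusp horocycle that lies next to the cut. Over the $n$ possible cuts these fractions add up to $2$, and the theorem follows.

As an equality of numbers, Theorem~\ref{thm:cut-intro} can be read off from the formulae of \cite{HT25}. The direct proof, which evaluates neither side, is new to our knowledge; we have not seen the work of Budd and Chekhov mentioned in \cite{HT25,GS}. Averaging over cyclic shifts is a familiar device for random walks \cite{Spi}, and integrating a partition of a horocycle is in the spirit of Mirzakhani's use of McShane's identity \cite{Mir}.

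For parts (2)--(4) we keep the plan of \cite{HT25}: crown volumes are convolution powers, and other surfaces are cut along their necks. We shorten it in two places. A classical recursion replaces the beta and gamma function calculation, and a single expansion into monomials replaces the induction on necks.

\section{Background}

\subsection{Crowned surfaces and their moduli spaces}

A \emph{crowned hyperbolic structure} on $\Sigma$ is a complete hyperbolic metric whose boundary consists of bi-infinite geodesics, the \emph{arches}, with consecutive arches asymptotic. The spikes between them are the \emph{tines}. Each interior puncture is a cusp or is encircled by a closed geodesic, its \emph{cuff}; a cusp counts as a cuff of length $0$. The closed geodesic parallel to a boundary circle is its \emph{neck}, and it cuts off a crown. An annulus has one neck, shared by two crowns. The cuff of $\AA_n$ is treated as a neck.

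Moduli spaces are quotients by the pure mapping class group, so all punctures are labelled. We write $\MM_\Sigma(\vec b)$ and $\MM_\Sigma(\vec b|\vec d)$, with the same conventions as for volumes. The spaces $\MM_{\DD_n}$, $\MM_{\AA_n}$ and $\MM_{\AA_{a_1,a_2}}$ have dimensions $n-3$, $n$ and $n$. For general $\Sigma$, $\dim\MM_\Sigma(\vec b)=N+l+n$.

\subsection{Shearing coordinates}\label{sec:shears}

We work in the upper half-plane. Place the vertices of an ideal $(n+2)$-gon at $\infty$ and $z_0<\cdots<z_n$, and put
\[
x_i=z_i-z_{i-1},\qquad s_i=\log(x_{i+1}/x_i).
\]
The vertical geodesics over the $z_i$ triangulate the polygon, and $s_i$ is the shear along the one over $z_i$. The shears determine the $z_i$ up to an affine map, so $(s_1,\ldots,s_{n-1})$ identifies $\MM_{\DD_{n+2}}$ with $\RR^{n-1}$.

For an $n$-crown with neck length $d$, normalise the holonomy to be $z\mapsto e^dz$ if $d>0$, and a translation if $d=0$. The tines lift to an increasing sequence $(z_i)_{i\in\mathbb Z}$ on which the holonomy acts by $z_i\mapsto z_{i+n}$. Define $x_i$ and $s_i$ as before, so that $x_{i+n}=e^dx_i$. The vertical geodesics again give a triangulation, and its shears identify
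\[
\MM_{\AA_n}(d)=\{(s_1,\ldots,s_n)\in\RR^n: s_1+\cdots+s_n=d\}.
\]

\subsection{Lambda lengths}

The \emph{lambda length} of a geodesic with a horocycle at each end is $e^{t/2}$, where $t$ is the signed distance between the horocycles. Take horocycles of Euclidean diameters $\delta,\delta'$ at $z,z'\in\RR$, and the horocycle of height $H$ at $\infty$. Let $h(z;z')$ be the length of the horocyclic arc at $z$ between the geodesics to $z'$ and to $\infty$. Then
\begin{equation}\label{eq:lambda}
\lambda(z,\infty)=\sqrt{H/\delta},\qquad
\lambda(z,z')=\frac{|z-z'|}{\sqrt{\delta\delta'}},\qquad
h(z;z')=\frac{\delta}{|z-z'|}.
\end{equation}
The first formula is immediate. For the others apply $u\mapsto-1/(u-z)$, which turns the horocycle at $z$ into the line of height $1/\delta$, and the horocycle at $z'$ into one of diameter $\delta'/(z-z')^2$ based at $1/(z-z')$.

\section{Weil--Petersson volume form and Chekhov's action}

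We use the definitions of \cite[Sections~3 and~4.1]{HT25}, regarding volume forms as positive measures. A point has measure $1$.

\begin{definition}[Weil--Petersson volume form]
On both $\MM_{\DD_{n+2}}$ and $\MM_{\AA_n}(d)$, set $\Omega=\dd s_1\cdots\dd s_{n-1}$.

For an annulus or a general surface with fixed neck lengths, cut along the necks. Then $\Omega$ is the product of the forms of the crowns, one factor $\dd\tau$ for the twist along each neck and, in the general case, the usual Weil--Petersson volume form of the remaining \emph{core} of type $(g,m+l)$.

When neck lengths are not fixed, multiply by Lebesgue measure in each neck length.
\end{definition}

\begin{definition}[Chekhov's action and Mirzakhani volume]
Choose a horocycle at each tine. Let $h_i$ be its length inside the $i$-th tine, and let $\lambda_i$ be the lambda length of the $i$-th arch. \emph{Chekhov's action} $S$ is given by
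\[
e^{S}=\prod_i\lambda_ih_i.
\]
The \emph{Mirzakhani volume} of a moduli space is the integral of $e^{-S}\Omega$ over it.
\end{definition}

Moving one horocycle a distance $t$ into its tine multiplies its length by $e^{-t}$ and contributes a factor $e^{t/2}$ at each of two arch ends. Hence $S$ does not depend on the horocycles. We also need the following result, in which volumes are taken in the orbifold sense.

\begin{theorem}[Mirzakhani {\cite[Theorem~1.1]{Mir}}]\label{thm:mirz}
For $2g-2+k>0$, the Weil--Petersson volume $V_{g,k}(L_1,\ldots,L_k)$ of the moduli space of genus $g$ hyperbolic surfaces with geodesic boundaries of lengths $L_1,\ldots,L_k$ is a polynomial in $\pi^2,L_1^2,\ldots,L_k^2$ with positive rational coefficients, homogeneous of degree $6g-6+2k$.
\end{theorem}

\section{Mirzakhani volumes with neck length constraints}

Let $v_1(s)=1/(2\cosh(s/2))$, and let $v_n$ be the $n$-fold convolution of $v_1$ with itself. These are even Schwartz functions on $\RR$.

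\begin{lemma}[cf.\ {\cite[Equation~5.1]{Che}}]\label{lem:action}
On $\MM_{\AA_n}(d)$ we have $e^{-S}=\prod_{i=1}^nv_1(s_i)$. Consequently $V_{\AA_n}(d)=v_n(d)$.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the diameter of the horocycle at $z_i$, so that $\delta_n=e^d\delta_0$. By \eqref{eq:lambda},
\[
\lambda_ih_i=\frac{x_i}{\sqrt{\delta_{i-1}\delta_i}}\Bigl(\frac{\delta_i}{x_i}+\frac{\delta_i}{x_{i+1}}\Bigr)
=\sqrt{\frac{\delta_i}{\delta_{i-1}}}\,(1+e^{-s_i}).
\]
The square roots multiply to $e^{d/2}=\prod_ie^{s_i/2}$, so $e^S=\prod_i2\cosh(s_i/2)$. Integrating $e^{-S}$ over $s_1+\cdots+s_n=d$ gives the convolution.
\end{proof}

The functions $v_n$ were computed by Baten \cite{Bat}. The recursion used below is also classical; see \cite{PY}.

\begin{theorem}\label{thm:crown}
Let $\epsilon(n)\in\{1,2\}$ have the parity of $n$. Then $v_n=p_n\,v_{\epsilon(n)}$, where
\[
v_2(d)=\frac{d}{2\sinh(d/2)},\qquad
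p_n(d)=\frac1{(n-1)!}\prod_{\substack{0<j<n\\ j\equiv n\ (\mathrm{mod}\ 2)}}(d^2+j^2\pi^2).
\]
\end{theorem}

\begin{proof}
Substituting $u=e^s$ in the convolution gives
\[
v_2(d)=\int_0^\infty\frac{e^{d/2}\,\dd u}{(u+1)(u+e^d)}=\frac{d}{2\sinh(d/2)},
\]
with value $1$ at $d=0$. The Fourier transform of $v_1$ is \cite[3.981(3)]{GR}
\[
\varphi(t)=\int_\RR v_1(s)\cos(ts)\,\dd s=\frac{\pi}{\cosh\pi t},
\]
so that of $v_n$ is $\varphi^n$. Differentiating twice,
\[
n^2\pi^2\varphi^n-(\varphi^n)''=n(n+1)\varphi^{n+2}.
\]
The left side is the Fourier transform of $(d^2+n^2\pi^2)v_n(d)$. Therefore
\[
v_{n+2}(d)=\frac{d^2+n^2\pi^2}{n(n+1)}\,v_n(d),
\]
and the formula follows by induction.
\end{proof}

In particular, $p_n$ is a linear combination of the monomials $\pi^{2i}d^{2r}$ with $2i+2r=n-\epsilon(n)$, and all its coefficients lie in $\QQ_{>0}$.

\begin{corollary}[cf.\ {\cite[Lemma~2.6]{Che}}]\label{cor:glue}
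For annuli and for general surfaces respectively,
\[
V_{\AA_{a_1,a_2}}(d)=d\,v_{a_1}(d)\,v_{a_2}(d),\qquad
V_\Sigma(\vec b|\vec d)=V_{g,m+l}(\vec b,\vec d)\prod_{k=1}^ld_k\,v_{a_k}(d_k).
\]
\end{corollary}

\begin{proof}
The weight $e^{-S}$ is the product of the weights of the crowns, and does not depend on the twists or on the core. Dividing by the Dehn twists about the necks makes the $k$-th twist range over a circle of length $d_k$. The quotient of the mapping class group by these twists is the mapping class group of the core (trivial for an annulus), and it does not change the crowns. Now integrate the product measure $e^{-S}\Omega$ using Lemma~\ref{lem:action}.
\end{proof}

\section{Mirzakhani volumes without neck length constraints}

Only five families of one-variable integrals are needed.

\begin{lemma}\label{lem:table}
For integers $r\geqslant0$ we have the following values, except that the third row equals $\log2$ when $r=0$.
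\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
F&\text{expansion for }\ell>0&\int_0^\infty\ell^{2r+1}F(\ell)\,\dd\ell\\ \hline
v_1&\sum_{k\geqslant0}(-1)^ke^{-(k+1/2)\ell}&(2r+1)!\,2^{2r+2}\,\beta(2r+2)\\
v_2&\ell\sum_{k\geqslant0}e^{-(k+1/2)\ell}&(2r+2)!\,(2^{2r+3}-1)\,\zeta(2r+3)\\
v_1^2&\sum_{k\geqslant1}(-1)^{k-1}ke^{-k\ell}&(2r+1)!\,(1-2^{-2r})\,\zeta(2r+1)\\
v_1v_2&\ell\sum_{k\geqslant0}e^{-(2k+1)\ell}&(2r+2)!\,(1-2^{-2r-3})\,\zeta(2r+3)\\
v_2^2&\ell^2\sum_{k\geqslant1}ke^{-k\ell}&(2r+3)!\,\zeta(2r+3)
\end{array}
\]
\end{lemma}

\begin{proof}
Expand $v_1=e^{-\ell/2}/(1+e^{-\ell})$, $v_2=\ell e^{-\ell/2}/(1-e^{-\ell})$ and their products in powers of $e^{-\ell}$. Integrate termwise using $\int_0^\infty\ell^je^{-c\ell}\,\dd\ell=j!/c^{j+1}$. Absolute convergence justifies this outside the exceptional case. In that case $v_1^2$ is the derivative of $-1/(1+e^\ell)$, and integration by parts gives $\int_0^\infty\dd\ell/(1+e^\ell)=\log2$.
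\end{proof}

\subsection{Crowns}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Since $v_n$ is even, $V_{\AA_n}=\int_0^\infty v_n=\frac12\varphi(0)^n=\frac12\pi^n$.
\end{proof}

\subsection{Annuli}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Write $\epsilon_k=\epsilon(a_k)$. By Theorem~\ref{thm:crown} and Corollary~\ref{cor:glue},
\[
V_{\AA_{a_1,a_2}}=\sum_{2i+2r=n-\epsilon_1-\epsilon_2}c_i\,\pi^{2i}\int_0^\infty\ell^{2r+1}v_{\epsilon_1}(\ell)\,v_{\epsilon_2}(\ell)\,\dd\ell,
\]
where the $c_i\in\QQ_{>0}$ are the coefficients of $p_{a_1}p_{a_2}$. Apply the last three rows of Lemma~\ref{lem:table}. Up to a positive rational factor, the integral is $\zeta(n-2i)$ if $\epsilon_1\neq\epsilon_2$, and $\zeta(n-1-2i)$ if $\epsilon_1=\epsilon_2$. The one exception is $\epsilon_1=\epsilon_2=1$ with $2i=n-2$, where it is $\log2$.
\end{proof}

\subsection{General surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
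Put $I_a(r)=\int_0^\infty\ell^{2r+1}v_a(\ell)\,\dd\ell$. Expand $p_a$ and apply the first two rows of Lemma~\ref{lem:table}. This shows that $I_a(r)$ is a positive rational combination of terms of degree $2r+a+1$. The terms have the form $\pi^{2i}\beta(2k)$ if $a$ is odd and $\pi^{2i}\zeta(2j+1)$ if $a$ is even, with $j,k\geqslant1$.

By Corollary~\ref{cor:glue}, $V_\Sigma(\vec b)$ is obtained from the polynomial $V_{g,m+l}(\vec b,\vec d)$ by replacing $\prod_kd_k^{2r_k}$ with $\prod_kI_{a_k}(r_k)$ in every monomial. By Theorem~\ref{thm:mirz}, that polynomial has positive rational coefficients and is homogeneous of degree $N$. The replacement preserves positivity and the powers of the $b_i$, and it raises the degree to
\[
N+\sum_k(a_k+1)=\dim\MM_\Sigma(\vec b).
\]
Finally, each argument of $\zeta$ or $\beta$ is at most some $2r_k+a_k+1\leqslant N+a_k+1$.
\end{proof}

\section{Mirzakhani volumes of polygons}

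\begin{theorem}\label{thm:cut}
For all $n\geqslant1$, $V_{\DD_{n+2}}=\frac2n\,V_{\AA_n}(0)$.
\end{theorem}

\begin{proof}
\textsc{Cutting.} Lift $X\in\MM_{\AA_n}(0)$ as in Section~\ref{sec:shears}, with the cusp at $\infty$. Cutting $X$ along the geodesic from the cusp to the tine $z_0$ gives the ideal polygon $X'$ with vertices $\infty,z_0,\ldots,z_n$. Both have the same coordinates $s_1,\ldots,s_{n-1}$. So $X\mapsto X'$ is a bijection $\MM_{\AA_n}(0)\to\MM_{\DD_{n+2}}$ that preserves $\Omega$.

Give $X'$ the horocycles of $X$, together with the one of height $1$ at $\infty$. The horocycles at $z_0$ and $z_n$ have the same diameter $\delta$. By \eqref{eq:lambda}, the cut changes the product $\prod\lambda_ih_i$ in exactly three ways:
\begin{itemize}
\item there are two new arches, each of lambda length $\delta^{-1/2}$;
\item there is a new tine at $\infty$, with horocyclic length $x_1+\cdots+x_n$;
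\item one horocyclic arc, of length $\delta/x_1+\delta/x_n$, splits into two arcs of lengths $\delta/x_1$ and $\delta/x_n$.
\end{itemize}
Hence
\[
\frac{e^{S(X')}}{e^{S(X)}}
=\frac{x_1+\cdots+x_n}{\delta}\cdot\frac{(\delta/x_1)(\delta/x_n)}{\delta/x_1+\delta/x_n}
=\frac{x_1+\cdots+x_n}{x_1+x_n}.
\]
Let $w_i=x_i/(x_1+\cdots+x_n)$ be the fraction of the cusp horocycle that lies in the $i$-th triangle of $X$. We have shown that
\begin{equation}\label{eq:cut}
V_{\DD_{n+2}}=\int_{\MM_{\AA_n}(0)}(w_1+w_n)\,e^{-S}\,\Omega.
\end{equation}

\textsc{Averaging.} Since $d=0$, the sequence $(x_i)$ has period $n$. Relabelling the tines cyclically therefore shifts both $(s_i)$ and $(w_i)$ cyclically. This map preserves $S$. It also preserves $\Omega$, being a linear map of finite order of the hyperplane $\sum s_i=0$. So the $n$ integrals $\int w_i\,e^{-S}\Omega$ are equal. As $\sum w_i=1$, each of them is $V_{\AA_n}(0)/n$. Substitute this into \eqref{eq:cut}.
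\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We have $v_1(0)=\frac12$ and $v_2(0)=1$. Since $(k-1)!=(k-1)!!\,(k-2)!!$, Theorem~\ref{thm:crown} gives
\[
V_{\AA_k}(0)=p_k(0)\,v_{\epsilon(k)}(0)=\frac{(k-2)!!}{(k-1)!!}\cdot
\begin{cases}
\pi^{k-2},& k\text{ even},\\
\frac12\pi^{k-1},& k\text{ odd}.
\end{cases}
\]
Take $k=n-2$ and multiply by $2/(n-2)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Corollary~\ref{cor:main}.

\begin{remark}
Convergence needs no separate argument, because the integrand in \eqref{eq:cut} is at most $2e^{-S}$. For $n=3$ and $n=4$, Theorem~\ref{thm:cut} gives $V_{\DD_5}=\frac23\cdot\frac{\pi^2}{4}=\zeta(2)$ and $V_{\DD_6}=\frac12\cdot\frac{2\pi^2}{3}=2\zeta(2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bat}
W.~D. Baten.
\newblock The probability law for the sum of $n$ independent variables, each subject to the law $(1/(2h))\operatorname{sech}(\pi x/(2h))$.
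\newblock {\em Bull. Amer. Math. Soc.}, 40:284--290, 1934.

\bibitem{Che}
L.~O. Chekhov.
\newblock Fool's crowns, trumpets, and Schwarzian.
\newblock Preprint, arXiv:2411.03913, 2024.

\bibitem{GS}
A.~B. Goncharov and Z.~Sun.
\newblock Mellin transformed exponential volumes and probabilistic moduli spaces.
\newblock Preprint, arXiv:2610.26580, 2026.

\bibitem{GR}
I.~S. Gradshteyn and I.~M. Ryzhik.
\newblock {\em Table of integrals, series, and products}.
\newblock Academic Press, seventh edition, 2007.

\bibitem{HT25}
Y.~Huang and I.~Telpukhovskiy.
\newblock Moduli spaces of open strings have polylogarithmic Mirzakhani volumes.
\newblock Preprint, arXiv:2509.09401, 2025.

\bibitem{HT26}
Y.~Huang and I.~Telpukhovskiy.
\newblock Flippered hyperbolic surfaces and renormalized volumes of their moduli spaces~I.
\newblock Preprint, arXiv:2608.22544, 2026.

\bibitem{MO}
MathOverflow question 402985.
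\newblock A multiple integral that seems related to the zeta function at even integers.
\newblock \url{https://mathoverflow.net/questions/402985}, as cited in \cite{HT25}.

\bibitem{Mir}
M.~Mirzakhani.
\newblock Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces.
\newblock {\em Invent. Math.}, 167(1):179--222, 2007.

\bibitem{PY}
J.~Pitman and M.~Yor.
\newblock Infinitely divisible laws associated with hyperbolic functions.
\newblock {\em Canad. J. Math.}, 55(2):292--330, 2003.

\bibitem{Spi}
F.~Spitzer.
\newblock A combinatorial lemma and its application to probability theory.
\newblock {\em Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem{Tos}
R.~Tosi.
\newblock An explicit study of a family of cellular integrals.
\newblock Preprint, arXiv:2601.00346, 2026.

\end{thebibliography}
\end{document}
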